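\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\uS}{\mathbb{S}^{n-1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[The dual Minkowski problem in higher dimensions]
{On the number of solutions to the dual Minkowski problem in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the dual Minkowski problem with constant data in $\R^n$, $n\ge3$,
without symmetry assumptions. In $\R^3$ we prove that the unit ball is the only
solution when $2\le q\le4$, and that the endpoint $2$ is sharp. In every
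dimension we find a non-constant solution when $n-2<q<n-1$, and for $3\le n\le7$
we find infinitely many when $q=n-2$. These results carry over to the
$L_p$-Alexandrov problem.
\end{abstract}

\maketitle

\section{Introduction}

Huang-Lutwak-Yang-Zhang \cite{HLYZ16} introduced the dual curvature measures of a
convex body $K\subset\R^n$, and posed the \emph{dual Minkowski problem} of
prescribing them. For constant data this problem is the Monge-Amp\`ere equation
\begin{equation}\label{dMP}
 h\,(|\nabla h|^2+h^2)^{\frac{q-n}{2}}\det(\nabla^2h+hI)=1\quad\text{on }\ \uS,
\end{equation}
where $h$ is the support function of $K$ and $q\in\R$. By a solution we mean a
positive $C^2$ support function satisfying \eqref{dMP}. It is smooth by elliptic
regularity. The constant $1$ is always a solution, and we ask when there are others.

There are none when $q<0$, by Zhao \cite{Zhao}. There are none when $q=n$, by
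Andrews \cite{And} for $n=3$ and by Brendle-Choi-Daskalopoulos \cite{BCD} in
higher dimensions. Non-constant solutions exist when $q>2n$, by Chen-Chen-Li
\cite{CCL}. In the plane, Liu-Lu \cite{LL} proved that there are exactly two
solutions up to rotation when $0<q<1$, and exactly one when $1\le q\le4$. The
planar $L_p$ dual problem was studied by Li-Wan \cite{LW}, and Tao \cite{Tao} has
now counted its solutions for all $p$ and $q$. So the case $n=2$ is settled.

These planar results rest on a period integral, which is not available for
$n\ge3$. In those dimensions, \emph{even} solutions are constant when $0<q\le n$
\cite{CHZ,IM}. Without evenness, B\"or\"oczky-Chen-Liu-Saroglou \cite{BCLS}
obtained uniqueness for $|q-n|<\varepsilon_0$, where $\varepsilon_0$ comes from a
compactness argument. The non-even results of \cite{HI,LW2} on the $L_p$ dual
problem concern other values of $p$. We know of no explicit interval of positive
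$q$ on which uniqueness has been proved in any dimension $n\ge3$.

Our main result takes the theorem of Liu-Lu to three dimensions.

\begin{theorem}\label{thm1}
Let $n=3$.

\textup{(a)} When $1\le q<2$, Eq. \eqref{dMP} has a non-constant solution. When
$q=1$, it has infinitely many (up to rotation).

\textup{(b)} When $2\le q\le4$, the constant $1$ is the only solution to Eq. \eqref{dMP}.
\end{theorem}

Part (a) is a special case of a result in all dimensions. Call a solution
\emph{monotone} if it is a strictly increasing function of the angle
$\theta\in[0,\pi]$ from some fixed point of $\uS$.

\begin{theorem}\label{thm2}
Let $n\ge3$.

\textup{(a)} When $q\ge n-1$, Eq. \eqref{dMP} has no monotone solution.

\textup{(b)} When $n-2<q<n-1$, Eq. \eqref{dMP} has a monotone solution.

\textup{(c)} When $q=n-2$ and $n\le7$, Eq. \eqref{dMP} has a sequence of monotone
solutions $h_j$ with $\min h_j\to0$.
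\end{theorem}

The $L_p$-Alexandrov problem \cite{HLYZ18} with constant data reads
\begin{equation}\label{LpAP}
 h^{1-p}(|\nabla h|^2+h^2)^{-\frac n2}\det(\nabla^2h+hI)=1\quad\text{on }\ \uS.
\end{equation}
Passing to the polar body is a bijection between the solutions of \eqref{LpAP}
and those of \eqref{dMP} with $q=-p$; see \cite[Theorem 7.1]{CHZ}. Hence we have
the following application.

\begin{theorem}\label{thm3}
\textup{(a)} When $n=3$ and $-4\le p\le-2$, the constant $1$ is the only solution
to Eq. \eqref{LpAP}.

\textup{(b)} When $n\ge3$ and $1-n<p<2-n$, Eq. \eqref{LpAP} has a non-constant solution.

\textup{(c)} When $3\le n\le7$ and $p=2-n$, Eq. \eqref{LpAP} has infinitely many
solutions (up to rotation).
\end{theorem}

In Section \ref{sec2} we show that either of two curvature bounds forces a
non-constant solution to be monotone. This uses the rotating plane method, for
which see Pacella-Weth \cite{PW}. A differential identity then excludes monotone
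solutions for $q\ge n-1$. The plan of proving axial symmetry first was used for
$q=n$, with different tools, by Saroglou \cite{Sar}. In Section \ref{sec3} we prove
that for $n=3$ and $2\le q\le 4$ the two bounds cannot both fail. We apply the
maximum principle to the difference of the principal curvatures, as in \cite{And},
or to a principal curvature corrected by a radial function, in the spirit of
\cite{BCD}. Section \ref{sec4} constructs monotone solutions by shooting. Infinite
multiplicity comes from oscillation about a singular solution, as in the work of
Joseph-Lundgren \cite{JL} on semilinear equations. Here the singular solution is a
ball with the origin on its boundary.

We expect uniqueness for $n-1\le q\le n$ in every dimension, but we have not proved
it for $n\ge4$. The only missing step is Lemma \ref{lemKey}. For $n=3$ we also leave
open the exact number of solutions when $1<q<2$, and the ranges $0<q<1$ and $4<q\le6$.

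\section{Monotone solutions}\label{sec2}

Throughout the paper we write
\[
 m=n-1,\qquad s=n-q.
\]
Let $X$ be the position vector of $\partial K$ and $\nu$ its outer unit normal. We
also regard $h=X\cdot\nu$ as a function on $\partial K$, and put
\[
 r=|X|,\qquad c=h/r,\qquad d=\min r=\min h,\qquad R=\max r .
\]
Eq. \eqref{dMP} says that the Gauss curvature of $\partial K$ is
\begin{equation}\label{gauss}
 \cK=h\,r^{-s}.
\end{equation}
For $e\in\uS$, let $x^e=x-2(x\cdot e)e$ denote the reflection of $x$ in $e^\perp$.

\begin{lemma}\label{lemRot}
Let $h$ be a solution. Suppose that for some $e\in\uS$,
\begin{equation}\label{pol}
 h(x)\ge h(x^e)\ \text{ whenever }x\cdot e\ge0,\qquad h(x)\not\equiv h(x^e).
\end{equation}
Then $h$ is monotone.
\end{lemma}

\begin{proof}
The function $W(x,e)=(h(x)-h(x^e))/(x\cdot e)$ extends smoothly to $\uS\times\uS$.
Let $\Sigma$ be the set of all $e$ satisfying \eqref{pol}, that is, those with
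$W(\cdot,e)\ge0$ and $W(\cdot,e)\not\equiv0$. Being a difference of two solutions,
$h(x)-h(x^e)$ satisfies a linear uniformly elliptic equation. For nonnegative
solutions of such an equation, the strong maximum principle and the Hopf lemma need
no sign condition on the zeroth order coefficient. Applied on $\{x\cdot e\ge0\}$,
they give $W(\cdot,e)>0$ for every $e\in\Sigma$. So $\Sigma$ is open.

Let $\zeta=\int_{\uS}h(x)x\dd x$. Then
\[
 \zeta\cdot e=\frac12\int_{\uS}W(x,e)(x\cdot e)^2\dd x .
\]
Hence $\zeta\neq0$, and $\Sigma$ is a relatively closed subset of the open
hemisphere $\{\zeta\cdot e>0\}$. It is therefore the whole hemisphere. If
$x\cdot\zeta>y\cdot\zeta$, the choice $e=(x-y)/|x-y|$ gives $h(x)>h(y)$. By
continuity, $h$ is a strictly increasing function of $x\cdot\zeta$.
\end{proof}

\begin{lemma}\label{lemStart}
Let $h$ be a non-constant solution, with principal curvatures $\kappa_i$. Then $h$
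is monotone if one of the following holds on all of $\partial K$ and for all $i$:
\[
 \textup{(i)}\quad \kappa_i\le\frac1d;\qquad\qquad
 \textup{(ii)}\quad \kappa_i\ge\frac{2h}{R^2+r^2}.
\]
\end{lemma}

\begin{proof}
We first note a general fact. Let $v\ge0$, $v\not\equiv0$, be a smooth support
function of a compact convex set $L$, and let $v(-e)=0$. Then
$L\subset\{y\cdot e\ge0\}$, so $v(x)\ge v(x^e)$ when $x\cdot e\ge0$. Moreover
$v(e)>0$. Otherwise $L$ would equal its own face with normal $e$, which is the
single point $\nabla v(e)+v(e)e=0$.

In case (i), the function $v=h-d$ satisfies $\nabla^2v+vI\ge0$ and has a zero. The
general fact gives \eqref{pol}.

In case (ii), let $\rho$ be the radial function of $K$, and extend $v=R^2/\rho-\rho$
to be homogeneous of degree one. Then $v(X)=R^2-r^2$ on $\partial K$. Thus
$Dv=-2X+\mu\nu$ there, and Euler's relation gives $\mu=(R^2+r^2)/h$. Differentiating
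along orthonormal principal directions $e_i$, we get
\[
 D^2v(e_i,e_j)=(\mu\kappa_i-2)\delta_{ij}.
\]
Since $D^2v$ annihilates $X$, the function $v$ is convex. It vanishes at a direction
$e$ with $\rho(e)=R$. By the general fact, $\rho(x)\ge\rho(x^e)$ when $x\cdot e\ge0$,
and $\rho(e)>\rho(-e)$. So $K$ is not symmetric about $e^\perp$, and $y^e\in K$
whenever $y\in K$ and $y\cdot e\le0$. Now let $x\cdot e\ge0$ and $y\in K$. If
$y\cdot e\ge0$, then $y\cdot x^e\le y\cdot x\le h(x)$. If $y\cdot e\le0$, then
$y\cdot x^e=y^e\cdot x\le h(x)$. Again \eqref{pol} holds, and Lemma \ref{lemRot} applies.
\end{proof}

For $h=h(\theta)$, the principal radii are $\lambda_1=h''+h$ and, with multiplicity
$m-1$, $\lambda_2=h+h'\cot\theta$. Eq. \eqref{dMP} becomes
\begin{equation}\label{ode}
 \lambda_1\lambda_2^{m-1}=r^s/h,\qquad r^2=h^2+h'^2 .
\end{equation}
We shall often use the relations $rr'=h'\lambda_1$ and
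$\lambda_2'=(\lambda_1-\lambda_2)\cot\theta$.

\begin{lemma}\label{lemG}
Let $0<s\le2$, and let $h$ solve \eqref{ode} on an interval where $h,h',\lambda_2>0$.
Put $t=h'/h$, so that $c=(1+t^2)^{-1/2}$, and define
\[
 \Gamma=\frac{\lambda_1}{\lambda_2},\qquad
 \Gamma_0=\frac{m}{t^mc^s}\int_0^t\frac{\xi^{m-1}\dd\xi}{(1+\xi^2)^{s/2}},\qquad
 G=t^mc^s(\Gamma-\Gamma_0).
\]
Then $1<\Gamma_0<1+t^2$, and
\begin{equation}\label{Geq}
 G'+\omega G=-t^{m-1}c^s\bigl[(1-s)\Gamma_0t^2+m(\Gamma_0-1)(1+t^2-\Gamma_0)\bigr],
\end{equation}
where $\omega=(1-s)t+m(2+t^2-\Gamma-\Gamma_0)/t$.
\end{lemma}

\begin{proof}
The bounds on $\Gamma_0$ follow from $c^s<(1+\xi^2)^{-s/2}<1$ for $0<\xi<t$. By
\eqref{ode}, $t^mc^s\Gamma=h^{s-1}t^m\lambda_2^{-m}$. Also
$(t^mc^s\Gamma_0)'=mt^{m-1}c^st'$. Therefore
\[
 G'=t^mc^s\Bigl[(s-1)\Gamma t+m(\Gamma-1)\Bigl(\frac{t'}t-\Gamma\cot\theta\Bigr)\Bigr].
\]
Since $t'=\lambda_1/h-1-t^2=\Gamma(1+t\cot\theta)-1-t^2$, this reads
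$G'=-t^{m-1}c^sf(\Gamma)$ with
\[
 f(\Gamma)=(1-s)\Gamma t^2+m(\Gamma-1)(1+t^2-\Gamma).
\]
Finally $f(\Gamma)-f(\Gamma_0)=t\omega(\Gamma-\Gamma_0)$, which gives \eqref{Geq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(a)}]
Suppose that $h$ is monotone and $s\le1$. If $s\le0$, then
$\det(\nabla^2h+hI)=r^s/h$ is strictly decreasing in $\theta$. This contradicts
Minkowski's relation $\int_{\uS}x\det(\nabla^2h+hI)\dd x=0$.

Let $0<s\le1$, and let $e$ be a unit vector orthogonal to the axis. The function
$h'(\theta)(x\cdot e)/\sin\theta$ is the derivative of $h$ along a rotation, so it
solves the linearized equation. It is nonnegative on $\{x\cdot e\ge0\}$ and not
identically zero. By the strong maximum principle and the Hopf lemma,
$h'/\sin\theta$ has a positive lower bound. As $\Gamma-1=O(\sin\theta)$, the
coefficient $\omega$ is bounded on $(0,\pi)$. The right hand side of \eqref{Geq} is
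negative, so $G\exp\int_0^\theta\omega$ is strictly decreasing. But $G$ tends to zero
at both $0$ and $\pi$, a contradiction.
\end{proof}

In view of Lemma \ref{lemStart} and Theorem \ref{thm2}(a), Theorem \ref{thm1}(b) is
reduced to the following lemma.

\begin{lemma}\label{lemKey}
When $n=3$ and $2\le q\le4$, every solution satisfies \textup{(i)} or \textup{(ii)}
of Lemma \ref{lemStart}.
\end{lemma}

\section{The case $n=3$ and $2\le q\le4$}\label{sec3}

In this section we prove Lemma \ref{lemKey}. Here $-1\le s\le1$. Let
$\kappa_1\ge\kappa_2$, and suppose that both (i) and (ii) fail. By \eqref{gauss},
there are points $Y_1,Y_2\in\partial K$ such that
\begin{align}
 &\kappa_1>\frac1d &&\text{at }Y_1,\label{L}\\
 &\kappa_2<\frac{2h}{R^2+r^2},\qquad \kappa_1>\frac{R^2+r^2}{2r^s} &&\text{at }Y_2.\label{U}
\end{align}
We shall reach a contradiction in three ranges of $q$ separately.

In this section $\nabla$ is the covariant derivative on $\partial K$. In an
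orthonormal principal frame $e_1,e_2$, write $X_i=X\cdot e_i$ and
\[
 \cL f=\sum_i\frac{\nabla_i\nabla_if}{\kappa_i}-\frac1h\sum_iX_i\nabla_if .
\]
At non-umbilic points we use the scale invariant quantities
\[
 k_i=\frac{r^2\kappa_i}{h},\quad u_i=\frac{X_i}r,\quad
 \xi_{ij}=\frac{r\nabla_j\kappa_i}{\kappa_i},\quad D=k_1-k_2,\quad H=k_1+k_2 .
\]
Note that $c^2+u_1^2+u_2^2=1$ and $h\kappa_i=c^2k_i$.

\begin{lemma}\label{lemSimons}
At a non-umbilic point, we have
\begin{equation}\label{first}
 \xi_{1j}+\xi_{2j}=(k_j-s)u_j
\end{equation}
and
\begin{equation}\label{second}
\begin{split}
 r^2\cL\kappa_1={}&k_1-s+c^2k_1(s-k_2)+(2s-k_1^2)u_1^2\\
 &+\xi_{11}^2+\frac{k_1+k_2}{k_1-k_2}\,\xi_{21}^2+\frac{2k_1^2}{k_2(k_1-k_2)}\,\xi_{12}^2 .
\end{split}
\end{equation}
The same formula holds with the indices $1$ and $2$ exchanged.
\end{lemma}

\begin{proof}
Let $b_{ij}$ be the second fundamental form, so that $b_{ijk}=\nabla_kb_{ij}$ is
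symmetric. We have
\begin{align}
 \nabla_ih&=\kappa_iX_i,&
 \nabla_i\nabla_ih&=\sum_kb_{iik}X_k+\kappa_i-h\kappa_i^2,\label{dh}\\
 \nabla_i\log r&=\frac{X_i}{r^2},&
 \nabla_i\nabla_i\log r&=\frac{1-h\kappa_i-2u_i^2}{r^2}.\label{dr}
\end{align}
Differentiating $\log\cK=\log h-s\log r$ gives \eqref{first}. Simons' identity and the
formula for the Hessian of a simple eigenvalue give
\[
 \nabla_i\nabla_i\kappa_1=\nabla_1\nabla_1b_{ii}+\kappa_1\kappa_i(\kappa_1-\kappa_i)
 +\frac{2b_{12i}^2}{\kappa_1-\kappa_2}.
\]
Hence
\[
 \sum_i\frac{\nabla_i\nabla_i\kappa_1}{\kappa_i}
 =\nabla_1\nabla_1\log\cK+\sum_{i,j}\frac{b_{ij1}^2}{\kappa_i\kappa_j}
 +\kappa_1(\kappa_1-\kappa_2)+\sum_i\frac{2b_{12i}^2}{\kappa_i(\kappa_1-\kappa_2)} .
\]
Inserting \eqref{dh}, \eqref{dr} and $b_{iij}=\kappa_i\xi_{ij}/r$, we obtain \eqref{second}.
\end{proof}

\begin{lemma}\label{lemA}
Inequalities \eqref{L} and \eqref{U} cannot both hold when $2\le q<\frac52$.
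\end{lemma}

\begin{proof}
Here $\frac12<s\le1$. Put $\beta=2s-1\in(0,1]$, and for $k>0$ let
\[
 \gamma(k)=\max\{k(\beta-2k),0\},\qquad \sigma=s-\gamma .
\]
Then $0\le\gamma\le\beta^2/8$ and $\frac12<\sigma\le1$.

(a) A barrier. Let $k(r)>0$ solve $rk'=k(2-s+\gamma(k))$ on $(0,\infty)$, and put
$\Phi(r)=r^{2-s}/k(r)$. Then $k$ increases from $0$ to $\infty$, and
$r\Phi'=-\gamma\Phi$. So $\Phi$ is nonincreasing and $r\Phi$ is increasing. Moreover
$\Phi$ equals a constant $\Phi_0$ where $k\ge\beta/2$, and
\[
 \frac{\Phi(r)}{\Phi_0}\le\exp\int_0^{\beta/2}(\beta-2k)\dd k\le e^{1/4}<\frac43 .
\]
Replacing $k(r)$ by $k(r/L)$ multiplies $\Phi_0$ by $L^{2-s}$. Hence we can choose the
solution so that $\max_{\partial K}\kappa_1/\Phi(r)=1$. From now on we work at a point
where $\kappa_1=\Phi(r)$. There $k_2=r^{2-s}/\kappa_1=k(r)$.

(b) We claim that at this point
\begin{equation}\label{range}
 k_1>1,\qquad c^2k_1>\frac34,\qquad k_2<1+s\Bigl(1-\frac1{k_1}\Bigr).
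\end{equation}
By \eqref{L} we have $d\,\Phi(d)>1$, so $y\Phi(y)>1$ for all $y\ge d$. Thus
$k_1\ge r\Phi(r)>1$, and $c^2k_1=h\Phi(r)>\frac34h\Phi(h)>\frac34$.

For the last inequality we may assume $k_2>1$, so that $\Phi(r)=\Phi_0$. Let
$g(y)=2y^s\Phi(y)-y^2$. By \eqref{U}, $g(r_1)>R^2\ge r^2$ for some $r_1\ge d$. Since
$g'=2y(\sigma/k-1)>0$ where $k\le\beta/2$, we may increase $r_1$ until
$\Phi(r_1)=\Phi_0$. With $z=r/r_1$, this gives
\[
 k_2=\frac{r^{2-s}}{\Phi_0}<\frac{2z^{2-s}}{1+z^2},\qquad k_1\ge z\,r_1\Phi_0>z .
\]
As $k_2>1$ and $s\le1$, the first inequality forces $z>1$. Then
\[
 k_2<\frac{2z^{3/2}}{1+z^2}\le\frac{z(z+1)}{1+z^2}\le1+\frac12\Bigl(1-\frac1z\Bigr),
\]
the last step being $(z-1)^3\ge0$. This proves \eqref{range}. In particular
$k_2<k_1$, so $\kappa_1$ is smooth near the point.

(c) The maximum principle. If $k_2=\beta/2$, we replace $\Phi$ near $r$ by the smooth
function obtained by using $\gamma=k(\beta-2k)$ on both sides of $\beta/2$. This does
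not decrease $\Phi$. So in all cases $\xi_{1j}=-\gamma u_j$ and
$\cL(\kappa_1-\Phi)\le0$. By \eqref{first}, $\xi_{21}=(k_1-\sigma)u_1$. Write
$\dot\gamma=r\frac{\dd}{\dd r}\gamma(k(r))$. By \eqref{dr},
\[
 r^2\cL\Phi=-\gamma\Bigl(1+\frac{k_1}{k_2}-(1+c^2)k_1\Bigr)
 +(2\gamma+\gamma^2-\dot\gamma)\Bigl(u_1^2+\frac{k_1}{k_2}u_2^2\Bigr).
\]
Subtracting this from \eqref{second}, we obtain
\begin{equation}\label{P}
 c^2P_0+u_1^2P_1+u_2^2P_2\le\sigma,
\end{equation}
where
\begin{align*}
 P_0&=k_1\bigl[1+\sigma-k_2+\gamma(1/k_2-1)\bigr],\\
 P_1&=k_1(\gamma+\gamma/k_2-\beta)+2\sigma+\sigma^2+\dot\gamma+2k_2(k_1-\sigma)^2/D,\\
 P_2&=k_1\bigl[1-\gamma+(\dot\gamma-\gamma+\gamma^2)/k_2\bigr]+2\gamma^2k_1/D .
\end{align*}
Since $(k_1-\sigma)^2/D\ge2(k_1-\sigma)-D=k_1+k_2-2\sigma$, we have
\[
 P_1\ge k_1(2k_2-\beta+\gamma+\gamma/k_2)+2\sigma(1-2k_2)+\sigma^2+\dot\gamma+2k_2^2 .
\]

Suppose $k_2>\beta/2$. Then $\gamma=\dot\gamma=0$ and $\sigma=s$. By \eqref{range},
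$P_0>s$ and $P_2=k_1>s$. Also
\[
 P_1-s\ge2k_2^2-2\beta k_2+1-s+s^2\ge-\tfrac12\beta^2+\tfrac34>0 .
\]
This contradicts \eqref{P}.

Suppose $k_2\le\beta/2$. Then $\gamma=k_2(\beta-2k_2)$, and
$\dot\gamma=k_2(\beta-4k_2)(2-\sigma)\ge-2k_2^2(2-\sigma)$. Using $k_2\le\frac12<\sigma$,
we get
\begin{align*}
 P_1&\ge\sigma^2-2k_2^2(1-\sigma)\ge0,\\
 P_2/k_1&\ge(\beta-2k_2)(1+\beta k_2-6k_2^2)+(1-s)(2-2\gamma+\beta-4k_2)\ge0 .
\end{align*}
By \eqref{range}, $c^2P_0>\frac34(\sigma+\frac12)>\sigma$. This again contradicts \eqref{P}.
\end{proof}

For the remaining values of $q$, let
\[
 \delta=\max_{\partial K}(\kappa_1-\kappa_2),\qquad \eta=d\,\delta .
\]
We have $\delta>0$, because a ball containing the origin satisfies (i). Near a maximum
point of $\kappa_1-\kappa_2$, up to errors bounded by a multiple of
$|\nabla(\kappa_1-\kappa_2)|$, we have $k_1\xi_{1j}=k_2\xi_{2j}$. With \eqref{first}
this gives, up to such errors,
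\[
 \xi_{1j}=k_2(k_j-s)u_j/H,\qquad \xi_{2j}=k_1(k_j-s)u_j/H .
\]
Inserting these into Lemma \ref{lemSimons}, we find
\begin{equation}\label{LD}
\begin{gathered}
 r^2\cL(\kappa_1-\kappa_2)=Q+O(|\nabla(\kappa_1-\kappa_2)|),\\
 Q=(1+s)c^2D+u_1^2Q_1+u_2^2Q_2,
\end{gathered}
\end{equation}
where
\begin{align*}
 Q_1&=D+s(s+2-2k_1)+\frac{4k_1k_2^2(k_1-s)^2}{DH^2},\\
 Q_2&=D-s(s+2-2k_2)+\frac{4k_1^2k_2(k_2-s)^2}{DH^2}.
\end{align*}
We fix a maximum point, and write $E=h\delta=c^2D$ there. Thus $\eta\le E$.

\begin{lemma}\label{lemB}
Inequalities \eqref{L} and \eqref{U} cannot both hold when $\frac52\le q\le3$.
\end{lemma}

\begin{proof}
Here $0\le s\le\frac12$. The first two terms of $Q_1$ add up to
$(1-2s)D+s(s+2-2k_2)$, so $Q_1\ge0$ if $k_2\le1$. If $k_2>1$, then $D\le k_1$ and
$H\le2k_1$ show that the last term is at least $k_2^2(1-s/k_1)^2\ge(k_2-s)^2$. In this
case $Q_1\ge(k_2-2s)^2+2s(1-s)\ge0$ as well.

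At the maximum point $Q\le0$. Hence $Q_2<0$ and $c^2D+(1-c^2)Q_2\le0$, which implies
\begin{equation}\label{Dbound}
 0<D\le(1-c^2)\,s(s+2-2k_2)\le(1-c^2)\bigl(\tfrac54-k_2\bigr).
\end{equation}
From $Q_2<0$ we also get
\[
 2\sqrt{k_2}\,|k_2-s|\le D+k_2(k_2-s)^2/D<\tfrac54-k_2,
\]
which fails for $k_2\ge\frac45$. So $k_2<\frac45$, and $k_1<\frac54$ by \eqref{Dbound}.
By \eqref{gauss}, $r^q=ck_1k_2<1$. Put $y=h\kappa_2=c^2k_2<\frac45$. Then
\begin{equation}\label{upper}
\begin{gathered}
 d^3\le h^3\le h^2\cK=y(y+E),\\
 \eta\le E\le(1-c^2)\bigl(\tfrac54c^2-y\bigr)\le\tfrac15\bigl(\tfrac54-y\bigr)^2<1 .
\end{gathered}
\end{equation}

Evaluating \eqref{gauss} at the nearest and the farthest point from the origin gives
$d\le1\le R$. So $\cK\le R^{1-s}\le R$ everywhere, and \eqref{L} gives
$\delta>1/d-dR$, that is, $d^2R>1-\eta$. At $Y_2$ we have $\kappa_1>Rr^{1-s}\ge Rd$ and
$\kappa_2<1/R$. Therefore
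\[
 \eta>d^2R-\frac dR>1-\eta-\frac{d^3}{1-\eta},
\]
and so $d^3>(1-\eta)(1-2\eta)\ge1-3\eta$. Together with \eqref{upper}, this yields
\[
 1<3E+y(y+E)\le\tfrac15(3+y)\bigl(\tfrac54-y\bigr)^2+y^2 .
\]
The last expression is convex on $[0,\frac45]$. It equals $\frac{15}{16}$ at $y=0$ and
is less than $\frac45$ at $y=\frac45$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lemC}
Inequalities \eqref{L} and \eqref{U} cannot both hold when $3<q\le4$.
\end{lemma}

\begin{proof}
Put $a=-s\in(0,1]$, $b=1-a$, and $M=D+2k_1=3D+2k_2$. Since $(k_i+a)^2\ge4ak_i$ and
$H\le2k_1$, the last terms of $Q_1$ and $Q_2$ are both at least $4ak_2^2/D$. Thus
\begin{align*}
 Q_1&\ge a(M-1-b)+bD+4ak_2^2/D,\\
 Q_2&\ge a(2-a-2k_2)+4\sqrt a\,k_2>0 .
\end{align*}

We first show that $Q>0$ at any non-umbilic point where $c^2M>1$ and $x:=1-c^2>0$.
This is clear if $Q_1>0$. If $Q_1\le0$, then $M-1>x$ and $\sqrt{ab}\ge2ab$ give
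\begin{align*}
 Q\ge bc^2D+xQ_1&>bD+ax^2+ax(4k_2^2/D-b)\\
 &\ge ax\bigl(4b\sqrt D+4k_2^2/D-b\bigr).
\end{align*}
The last bracket is nonnegative if $D\ge\frac1{16}$. If $D<\frac1{16}$, then
$2k_2>1-3D>\frac{13}{16}$, so $4k_2^2/D>1$ and the bracket is again nonnegative.
At points where $x=0$, we have $Q=bD\ge0$.

Suppose that $c^2M>1$ at the maximum point. Then $Q\ge0$ nearby. By \eqref{LD} and the
strong maximum principle, $\kappa_1-\kappa_2\equiv\delta$ in a neighborhood. There
$Q\equiv0$, and so $x\equiv0$. The neighborhood then lies in a sphere about the origin,
contradicting $\delta>0$.

Hence $c^2M\le1$ at the maximum point. This means $2h\kappa_1\le1-E$ and
$2h\kappa_2\le1-3E$. So $\eta\le E<\frac13$, and
\begin{equation}\label{dq}
 4d^q\le4h^3r^a=4h^2\cK\le(1-E)(1-3E)\le(1-\eta)(1-3\eta).
\end{equation}

Since $\cK\le R^{1+a}$, inequality \eqref{L} gives $d^2R^{1+a}>1-\eta$. At $Y_2$ we have
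$\kappa_1>\frac12r^aR^2$ and $\kappa_2<2r^aR^{-1-a}$. As $\delta>0$ and $r\ge d$, it
follows that $\delta>d^a(\frac12R^2-2R^{-1-a})$. Using $d^{1+a}R^2\ge d^2R^{1+a}$, we
obtain
\[
 \eta>\frac{1-\eta}2-\frac{2d^{q}}{1-\eta}.
\]
That is, $4d^q>(1-\eta)(1-3\eta)$, which contradicts \eqref{dq}.
\end{proof}

Lemmas \ref{lemA}, \ref{lemB} and \ref{lemC} prove Lemma \ref{lemKey}, and with it
Theorem \ref{thm1}(b).

\section{The case $n-2\le q<n-1$}\label{sec4}

In this section $m\ge2$ and $1<s\le2$. We solve \eqref{ode} with
\[
 h(0)=d\in(0,1],\qquad h'(0)=0 .
\]
The meridian curve has coordinates
\[
 \varrho=h\sin\theta+h'\cos\theta=\lambda_2\sin\theta,\qquad z=h'\sin\theta-h\cos\theta,
\]
which satisfy $\varrho'=\lambda_1\cos\theta$ and $z'=\lambda_1\sin\theta$. Near
$\theta=0$, with $\varrho$ as the independent variable, the problem is equivalent to
\begin{equation}\label{inteq}
 \sin^m\theta=m\int_0^\varrho\cK\,\varrho^{m-1}\dd\varrho,\qquad
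 z=-d+\int_0^\varrho\tan\theta\dd\varrho,
\end{equation}
where $\cK=(\varrho\sin\theta-z\cos\theta)(\varrho^2+z^2)^{-s/2}$. On a short interval
this defines a contraction for $(\theta,z)$ in the supremum norm. So there is a unique
local solution, and it depends continuously on $d$. At $\theta=0$ it has
$\lambda_1=\lambda_2=d^{1-q/m}$, and $\Gamma=1+O(\theta)$.

Let $d<1$, so that $h''(0)>0$. Let $(0,\Theta)\subset(0,\pi)$ be the maximal interval on
which the solution exists with $h'>0$ and $\varrho>0$. On this interval $h$, $r$ and $z$
are increasing. We write
\[
 w=\lambda_2/\lambda_1=\cK\lambda_2^m .
\]

\begin{lemma}\label{lemTypes}
Each $d\in(0,1)$ is of exactly one of the following types.
\begin{itemize}
\item[(A)] $\Theta<\pi$, $\varrho(\Theta)=0$, and $w\to0$ as $\theta\to\Theta$.
\item[(B)] $\Theta<\pi$, $h'(\Theta)=0$, and $w(\Theta)>1$.
\item[(C)] $\Theta=\pi$, $h$ is a monotone solution to Eq. \eqref{dMP}, and $w(\pi)=1$.
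\end{itemize}
Types \textup{(A)} and \textup{(B)} form open sets. If $d$ is of one of these two types,
there is $\theta_1<\Theta(d)$ such that $w\ne1$ on $[\theta_1,\Theta(\tilde d))$ for
every initial value $\tilde d$ near $d$.
\end{lemma}

\begin{proof}
For $\theta\le\pi/2$ we have $\lambda_2\ge h$, so
$r^{1-s}r'=h'h^{-1}\lambda_2^{1-m}\le h'h^{-m}$. Since $s\le2\le m$, this bounds $r$. For
$\theta\ge\theta_0>\pi/2$, the positive function $\varrho$ decreases and
$z'\le|\varrho'\tan\theta_0|$. Hence $\varrho$ and $z$ have finite limits at $\Theta$,
and so do $h$ and $h'$. We also have
\begin{equation}\label{rhom}
 (\varrho^m)'=m\,\cK^{-1}\cos\theta\sin^{m-1}\theta,\qquad \cK^{-1}=r^s/h\ge d^{s-1}.
\end{equation}

Suppose $\Theta=\pi$. Then $\varrho(\pi)=-h'(\pi)$, so both vanish. Integrating
\eqref{rhom} from $\pi$ shows that $\lambda_2$, and hence $\lambda_1$, tends to
$\cK(\pi)^{-1/m}$. So $h\in C^2(\uS)$, and $d$ is of type (C).

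Suppose $\Theta<\pi$ and $\varrho(\Theta)>0$. Then the solution continues past $\Theta$,
and $h'(\Theta)=0$. At this point $h''=h(h^{-q}-1)$. This is not zero, since otherwise
$h\equiv1$ by uniqueness. So $h''(\Theta)<0$ and $w(\Theta)>1$. The assertions about
nearby initial values follow from continuous dependence.

Suppose $\Theta<\pi$ and $\varrho(\Theta)=0$. Then $\Theta>\pi/2$ and $w\to0$. Fix
$\theta_2\in(\Theta,\pi)$. If $\theta_1<\Theta$ is close to $\Theta$, and then $\tilde d$
is close to $d$, the value $\varrho(\theta_1)$ is as small as we wish. By \eqref{rhom},
$\Theta(\tilde d)<\theta_2$. Thus $\lambda_2=\varrho/\sin\theta$ and $w$ are small on
$[\theta_1,\Theta(\tilde d))$. So $\tilde d$ is of type (A).
\end{proof}

\begin{lemma}\label{lemNear1}
If $d$ is close to $1$, then it is not of type \textup{(B)}.
\end{lemma}

\begin{proof}
Choose $\theta_1\in(\pi/2,\pi)$ so that $t_0=|\tan\theta_1|$ satisfies $mt_0^2<4(s-1)$.
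For $\theta\ge\theta_1$, the condition $\varrho>0$ gives $t=h'/h<t_0$. For
$\theta\le\theta_1$ the same bound holds if $d$ is close to $1$, because $h\equiv1$ when
$d=1$. The bracket in \eqref{Geq} is then at most $(1-s)t^2+mt^4/4<0$. Since $G(0)=0$
and $\omega$ is bounded near $0$, we get $G>0$ on $(0,\Theta)$. Hence $w=1/\Gamma<1$ there.
\end{proof}

To study small $d$, we use $\log r$ as the time variable and denote its derivative by a
dot. Put
\[
 k=\frac{r^2}{h\lambda_1},\quad k_2=\frac{r^2}{h\lambda_2}=\frac kw,\quad
 N=\frac{1-c^2k_2}{1-c^2},\quad P=(w-1)N .
\]
The relations following \eqref{ode} give $\dot h=kh$ and $\dot\lambda_2=-P\lambda_2$.
Since $k=r^{2-s}\lambda_2^{m-1}$ and $w=hr^{-s}\lambda_2^m$, we obtain the autonomous system
\begin{equation}\label{sys}
 \dot c=c(k-1),\qquad \dot k=k\bigl(2-s-(m-1)P\bigr),\qquad \dot w=w(k-s-mP).
\end{equation}
It has the rest point $S=(0,k_*,w_*)$, where
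\[
 w_*=\frac q{m-1}\ge1,\qquad k_*=1+w_* .
\]
With $U=\log(k/k_*)$, $V=\log(w/w_*)$ and $\epsilon=(w-1)(1-N)$, the last two equations become
\begin{equation}\label{UV}
 \dot U=-(m-1)(w-w_*-\epsilon),\qquad \dot V=k-k_*-m(w-w_*-\epsilon).
\end{equation}
Here $1-N=c^2(k_2-1)/(1-c^2)$. So the eigenvalues at $S$ are $w_*$, in the
$c$-direction, and the two roots of
\begin{equation}\label{char}
 \mu^2+mw_*\mu+(m-1)w_*k_*=0,
\end{equation}
which have negative real parts.

\begin{lemma}\label{lemApproach}
For every $d\in(0,1)$, the function $z$ has a zero in $(0,\Theta)$, and $w<1$ up to this
zero. As $d\to0$, the corresponding orbits of \eqref{sys} contain points that tend to $S$.
\end{lemma}

\begin{proof}
Since $r^2-h\lambda_2=h'z/\sin\theta$, we have $k_2\le1$ where $z\le0$. Initially
$k=d^{q/m}<s$. As long as $k<s$, the function $\cK$ is decreasing, because
$\dot\cK=(k-s)\cK$. On the arc $z\le0$, \eqref{inteq} then gives
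$w=\cK\varrho^m/\sin^m\theta<1$, and hence $k<k_2\le1<s$. By continuity these
inequalities hold on the whole arc. This arc cannot be all of $(0,\Theta)$. Indeed, $z>0$
at $\theta=\pi/2$ if $\Theta>\pi/2$, and $w(\Theta)>1$ otherwise.

Let $r_0$ be the value of $r=\varrho$ at the zero of $z$. On the arc we have
$\cK\ge d\,r_0^{-s}$, so \eqref{inteq} gives $d\ge\frac12(d\,r_0^{-s})^{1/m}r_0^2$. Thus
$r_0\le2d^{1/4}$ for small $d$. Since $h$ is increasing, $s\le m$ and
$r\ge\max\{d,\varrho\}$, at $r=r_0$ we have
\[
 1<\frac1k=\frac1w\le m\int_0^{r_0}\frac{\varrho^{m-1}}{r^m}\dd\varrho\le1+m\log\frac{r_0}d .
\]

Write $\ell=\log(1/d)$, and let $C$ denote constants independent of $d$. Consider the
Lyapunov function of Volterra type
\[
 \cE=k_*(e^U-1-U)+(m-1)w_*(e^V-1-V)\ge0 .
\]
We have just shown that $\cE(r_0)\le C\log\ell$. By \eqref{UV},
\begin{equation}\label{Edot}
 \dot\cE=-m(m-1)(w-w_*)^2+(m-1)\,\epsilon\,\bigl[k-k_*+m(w-w_*)\bigr].
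\end{equation}
Consider the range $r_0\le r\le d^{1/8}$, whose length in time lies between $\ell/9$ and
$\ell$. As long as $\cE\le\cE(r_0)+1$, the numbers $k^{\pm1}$ and $w^{\pm1}$ are at most
$\ell^C$. The identity $k(ck_2)^{m-1}=r^q$ then gives $c\le\ell^Cd^{1/8}$. So $\epsilon$
and the last term of \eqref{Edot} are $O(\ell^Cd^{1/4})$. For small $d$, the bound on $\cE$
therefore persists throughout the range. The solution cannot end in this range, since
$w\to0$ or $c\to1$ at $\Theta$.

Integrating \eqref{Edot} over the range gives $\int(w-w_*)^2\le C\log\ell$. So the range
contains a time interval of length one on which $\int(w-w_*)^2=o(1)$. By \eqref{UV}, $U$
varies by $o(1)$ on this interval. Choose a time in its first third and a time in its last
third at which $w-w_*=o(1)$. Integrating the equation for $V$ between these times gives
$\int(k-k_*)=o(1)$. Hence $(c,k,w)\to S$ at these times.
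\end{proof}

\begin{lemma}\label{lemNear0}
When $n-2<q<n-1$, every sufficiently small $d$ is of type \textup{(B)}.
\end{lemma}

\begin{proof}
Now $w_*>1$. In the phase space $\{0<c<1,\ k>0,\ w>0\}$, consider
\[
 \cO=\{N<1,\ \ P\le w_*-1,\ \ k\ge k_*,\ \ k_2\le k_*/w_*\}.
\]
In $\cO$ we have $w\ge w_*$ and $1<k_2<2$. By \eqref{sys}, $\dot k_2=k_2(2-k+P)$, and in $\cO$
\[
 \dot N=-(1-N)\,\frac{kk_2-N(k+k_2-2)}{k_2-1}<-k(1-N).
\]
Consider a point of $\cO$ with $P=w_*-1$. There $0<N<1$ and $(w-1)(1-N)=w-w_*$. Also
$\dot w=w(k-k_*)\le k(w-w_*)$, because $k_2\le k_*/w_*$. Hence
\[
 \dot P=N\dot w+(w-1)\dot N<(N-1)k(w-w_*)<0 .
\]
Where $P<w_*-1$ we have $\dot k>0$, and if also $k\ge k_*$ then $\dot k_2<0$. Consequently,
an orbit starting in $\cO$ enters the interior of $\cO$ at once and stays there.

The rest point $S$ is hyperbolic. Its local stable manifold lies in $\{c=0\}$, and its
unstable manifold is a curve. Let $\Lambda$ be a short initial arc of this curve in
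$\{c>0\}$. By the Hartman-Grobman theorem, if points with $c>0$ tend to $S$, then each point
of $\Lambda$ is a limit of points on their forward orbits. Applying this to the points
$(c,k_*,w_*)\in\cO$ with $c\to0$ shows that $\Lambda\subset\cO$. Each point of $\Lambda$ is
the forward image of another, so $\Lambda$ lies in the interior of $\cO$.

Applying the same fact to the points of Lemma \ref{lemApproach}, we see that for small $d$
the orbit enters $\cO$. It then has $w\ge w_*>1$ up to $\Theta$, which excludes types (A) and (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(b)}]
Suppose that no $d$ is of type (C). By Lemmas \ref{lemTypes}, \ref{lemNear1} and
\ref{lemNear0}, types (A) and (B) would split $(0,1)$ into two disjoint nonempty open sets.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(c)}]
Now $s=2$, $w_*=1$ and $k_*=2$. The line $\{k=2,\ w=1\}$ is invariant under \eqref{sys}; it
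describes a sphere through the origin. Our orbits start with $w<1$, so they never meet this
line. Since $\dot w=k-2$ where $w=1$, all zeros of $w-1$ in $(0,\Theta)$ are simple. Let
$J(d)$ be their number. By Lemmas \ref{lemTypes} and \ref{lemApproach}, near any $d$ of type
(A) or (B) these zeros stay away from both ends of the interval. So $J$ is finite and
constant near such a $d$.

Near $S$, \eqref{UV} gives
\[
 U\dot V-V\dot U=2U^2-mUV+(m-1)V^2+o(U^2+V^2).
\]
For $3\le n\le7$ we have $m^2<8(m-1)$, so the quadratic form is positive definite.
Equivalently, the roots of \eqref{char} are not real. Thus, in a fixed neighborhood of $S$,
the vector $(U,V)$ turns about the origin with angular speed bounded below. By Lemma
\ref{lemApproach}, the time spent in this neighborhood tends to infinity as $d\to0$. Hence
$J(d)\to\infty$. So every interval $(0,d_0)$ contains a value of type (C), which gives a
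monotone solution with minimum less than $d_0$.
\end{proof}

Theorem \ref{thm1}(a) is the case $n=3$ of Theorem \ref{thm2}(b) and (c).

\end{document}
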